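\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
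\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Finite spectral genus on cylindrical ends]{Finite spectral genus for harmonic maps on cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a harmonic map with bounded energy density from a flat half-cylinder to a compact symmetric space has a spectral curve of finite genus. There is no restriction on the rank of the target and no non-degeneracy condition on the map. On a full cylinder we also get polynomial Killing fields, and the finite type theorem of Burstall, Ferus, Pedit and Pinkall extends from tori to cylinders.

The source of these results is a factorization theorem for families of flat connections on the plane with bounded coefficients. It also extends Uhlenbeck's finiteness of the uniton number from spheres to Lipschitz harmonic maps of the plane with subquadratic energy growth.

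Examples include cylindrical ends of minimal surfaces and bounded solutions of the periodic Toda equations.
\end{abstract}

\maketitle

\section{Introduction}

A harmonic map from a surface to a symmetric space comes with a family of flat connections depending on a complex parameter. The eigenvalues of the holonomy of this family form a Riemann surface, the spectral curve. When its genus is finite, questions about the map become questions in algebraic geometry. This is how harmonic tori have been studied since the work of Hitchin, \cite{H}, and Pinkall and Sterling, \cite{PS}. Those arguments use the compactness of the torus, although the curve itself is defined as soon as there is one period. We will show that one period and a gradient bound on one end already force the genus to be finite, for every compact symmetric target.

Let $\cC=\CC/L\ZZ$ be a flat cylinder and let $\cC^+$ be the half where $\im z>0$. Write $\partial=\partial_z$ and $\db=\partial_{\bar z}$. A compact symmetric space has a totally geodesic immersion into some $U(n)$ (the Cartan immersion). We fix one and regard all harmonic maps as maps to $U(n)$. Given such a map $u$, set $A=(\partial u)\,u^{-1}$ and
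\begin{equation}\label{e:harm}
U=\tfrac12\,(1-\lambda^{-1})\,A\,,\qquad V=-\tfrac12\,(1-\lambda)\,A^*\,.
\end{equation}
For each $\lambda\in\CC^*$, the system
\begin{equation}\label{e:sys}
\partial\psi=U\psi\,,\qquad \db\psi=V\psi
\end{equation}
is then compatible. Let $M(\lambda)$ be its holonomy around the cylinder. The \emph{spectral curve} is the normalization of
\begin{equation}
\{(\lambda,\mu)\in\CC^*\times\CC^*\,|\,\det(\mu-M(\lambda))=0\}\,.
\end{equation}
We say that it has \emph{finite genus} if adding finitely many points over $\lambda=0$ and $\lambda=\infty$ turns it into a compact Riemann surface (possibly disconnected) on which $\lambda$ and $d\log\mu$ are meromorphic.

A \emph{Killing field} is a matrix function $\eta(z,\lambda)$ with
\begin{equation}\label{e:kill}
\partial\eta=[U,\eta]\,,\qquad \db\eta=[V,\eta]\,.
\end{equation}
It is \emph{polynomial} if $\eta=\sum_{|k|\le d}\eta_k(z)\lambda^k$. The map $u$ is of \emph{finite type} if there is a polynomial Killing field that is skew-Hermitian for $|\lambda|=1$ and has $\eta_{-d}=A$. In that case \eqref{e:kill} is a pair of ODE's on a finite dimensional space.

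Our main result is the following.

\begin{Thm}\label{t:main}
Let $u$ be a harmonic map to a compact symmetric space with $\sup|du|<\infty$.
\begin{enumerate}
\item If $u$ is defined on $\cC^+$, then its spectral curve has finite genus.
\item If $u$ is defined on $\cC$, then there are finitely many polynomial Killing fields on $\cC$ whose values at the base point span the centralizer of $M(\lambda)$, for all $\lambda$ outside a discrete subset of $\CC^*$.
\item If $u$ is defined on $\cC$ and $A$ is diagonalizable at every point, then $u$ is of finite type.
\end{enumerate}
\end{Thm}

Equivalently, part (1) applies at an isolated singularity $w=0$ where $|du|\le C/|w|$. The hypothesis on $A$ in part (3) is the semisimplicity condition used for tori by Burstall, Ferus, Pedit and Pinkall, \cite{BFPP}; see also Burstall, \cite{B}. For spheres it is easy to check.

\begin{Cor}\label{c:sphere}
A harmonic map from $\cC$ to a round sphere of any dimension with $\sup|du|<\infty$ is weakly conformal or of finite type. In both cases its spectral curve has finite genus.
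\end{Cor}

To our knowledge, the earlier results on cylinders closest to these concern the sinh-Gordon equation, which governs non-conformal harmonic maps to $\Sph^2$. A solution with one period need not have finite genus; Klein, \cite{K}, develops the spectral theory in that generality. Dorfmeister and Haak, \cite{DH}, proved finite type for periodic solutions in the dressing orbit of the round cylinder, and Kilian and Smith, \cite{KS}, did so on compact annuli with integrable boundary conditions. Hauswirth, Kilian and Schmidt, \cite{HKS}, proved it for bounded periodic solutions on the plane. Like the work of Meeks, P\'erez and Ros on minimal planar domains, \cite{MPR}, their proof uses that the bounded solutions of a scalar Schr\"odinger equation on a cylinder form a finite dimensional space; cf. Colding, De Lellis and Minicozzi, \cite{CDM}.

That route is not available for a general harmonic map, since the space of bounded Jacobi fields can be infinite dimensional.\footnote{Regard the Weierstrass function of a lattice containing $L$ as a map from $\cC$ to $\Sph^2$. For each lattice point $a$, the variation $\sin^{-2}(\pi(z-a)/L)$ is a bounded Jacobi field.} Moreover, the iteration that produces the Jacobi fields breaks down when $A$ is nilpotent. We will work with \eqref{e:sys} directly, in the following generality.

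\begin{Def}\label{d:fam}
A \emph{bounded flat family} is a pair
\begin{equation}
U=\sum_{k=0}^pU_{-k}(z)\,\lambda^{-k}\,,\qquad V=\sum_{k=0}^pV_k(z)\,\lambda^k\,,
\end{equation}
where the coefficients are smooth $n\times n$ complex matrix functions, bounded together with each of their derivatives, and $\db U-\partial V+[U,V]=0$.
\end{Def}

No reality condition is imposed. For a family on $\CC$, let $\Phi(z,\lambda)$ be the matrix solution of \eqref{e:sys} with $\Phi(0,\lambda)=I$. It usually has an essential singularity at $\lambda=0$. The central step in the proof of Theorem \ref{t:main} is that this singularity is always that of a single exponential. No periodicity is needed here.

\begin{Thm}\label{t:fact}
Given a bounded flat family on $\CC$, there are an integer $m$ and a matrix $\xi(\lambda)$, meromorphic near $\lambda=0$ and independent of $z$, so that
\begin{equation}\label{e:fact}
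\Phi(z,\lambda)=F(z,\lambda)\,\e^{z\,\xi(\lambda)}\,,
\end{equation}
where, for every $z$, both $F$ and $F^{-1}$ have poles of order at most $m$ at $\lambda=0$.
\end{Thm}

A harmonic map has \emph{finite uniton number} if $\Phi$ is a Laurent polynomial in $\lambda$. Uhlenbeck, \cite{U}, proved that this holds for harmonic two-spheres and that all such maps are built from holomorphic data. We get the same conclusion without finite energy.

\begin{Cor}\label{c:uniton}
Let $u:\CC\to U(n)$ be harmonic with $\sup|du|<\infty$. Either $u$ has finite uniton number, or there is $c>0$ so that $u$ has energy at least $c$ on every unit disk. In particular, the uniton number is finite if
\begin{equation}
\liminf_{R\to\infty}R^{-2}\int_{|z|<R}|du|^2=0\,.
\end{equation}
\end{Cor}

\subsection{Geometric examples}

Theorem \ref{t:main} applies to surfaces whose ends are cylindrical in an intrinsic sense.

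\begin{Cor}\label{c:ends}
Let $\Sigma$ be a minimal surface in a compact symmetric space or a surface of constant mean curvature in $\RR^3$. Suppose that an end of $\Sigma$ has bounded Gauss curvature, has injectivity radius bounded below, and is bi-Lipschitz to $\Sph^1\times[0,\infty)$. Then the spectral curve of the immersion (respectively, of the Gauss map) on this end has finite genus.
\end{Cor}

The proof of Theorem \ref{t:main} works for all bounded flat families; see Theorem \ref{t:cyl}. It therefore covers the periodic Toda equations, including the Tzitz\'eica equation. For these we also bound the genus linearly in the period.

\subsection{Plan of the paper}

Section \ref{s:ex} puts the examples in the form of Definition \ref{d:fam}.

In Section \ref{s:formal}, we split \eqref{e:sys} into blocks over formal series in a root $\kappa$ of $\lambda$. The scheme is the classical one for an ODE with a small parameter; cf. Turrittin, \cite{T}. The additional point is a trace identity showing that the exponents $q_j$ of the blocks have bounded coefficients, and hence do not depend on $z$. The projections onto the blocks are then limits of polynomials in the connection, so their coefficients are bounded too.

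In Section \ref{s:gap}, we show that these formal projections converge. For small $\kappa$, there is a direction in the plane along which the growth rates of the blocks differ by at least $c/|\kappa|$. We construct a norm in which the coupling between blocks is at most $C/|\kappa|^{1/2}$. Subtracting the slow part of the squared norm from the fast part then gives a differential inequality. This use of a spectral gap appears for Schr\"odinger operators in \cite{CDM} and, for ODE's, in the theory of exponential dichotomies, \cite{Co}. Flatness makes the resulting splitting independent of both the line and the direction, so it is holomorphic on a full punctured disk.

Section \ref{s:plane} proves Theorem \ref{t:fact} and Corollary \ref{c:uniton}. Section \ref{s:cyl} proves Theorem \ref{t:main}.

\section{Geometric examples}\label{s:ex}

\begin{Lem}\label{l:harm}
If $u$ is harmonic on $\CC$ and $\sup|du|<\infty$, then \eqref{e:harm} is a bounded flat family and
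\begin{equation}\label{e:real}
\Phi(z,1/\bar\lambda)^*=\Phi(z,\lambda)^{-1}\,.
\end{equation}
If $u$ is only defined for $\im z>0$, we get a bounded flat family on $\im z>1$.
\end{Lem}

\begin{proof}
The equation is $\Delta u=u_xu^{-1}u_x+u_yu^{-1}u_y$. Interior $W^{2,p}$ and Schauder estimates bound all derivatives of $u$. Set $A'=(\db u)u^{-1}=-A^*$. Every map satisfies $\db A-\partial A'+[A,A']=0$, and harmonicity is $\db A+\partial A'=0$. Thus $\partial A'=-\db A=\frac12[A,A']$, which gives flatness for all $\lambda$. Finally, \eqref{e:real} follows from $V(z,\lambda)=-U(z,1/\bar\lambda)^*$.
\end{proof}

We can now deduce two of the corollaries from Theorem \ref{t:main}.

\begin{proof}
(of Corollary \ref{c:sphere}.) Write the map as a unit vector $v$, so that $u=I-2vv^T$. Then $A=\pm2\,(v\,\partial v^T-\partial v\,v^T)$ and
\begin{equation}
A^3=-4\,(\partial v\cdot\partial v)\,A\,.
\end{equation}
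The function $\partial v\cdot\partial v$ is holomorphic and bounded, hence constant. If it is zero, the map is weakly conformal. Otherwise $A$ is annihilated by a polynomial with simple roots, and part (3) applies.
\end{proof}

\begin{proof}
(of Corollary \ref{c:ends}.) By the uniformization result of \cite{CDM}, an end with these three properties has a conformal parametrization by a flat half-cylinder that is bi-Lipschitz away from the boundary. In this parametrization a minimal immersion is harmonic with bounded gradient. The Gauss map of a constant mean curvature surface is harmonic, and its gradient is bounded because the mean and Gauss curvatures are.
\end{proof}

\begin{Exa}\label{x:toda}
Let $w=\mathrm{diag}(w_1,\dots,w_n)$ be a bounded real solution on $\cC$ of the periodic Toda equations
\begin{equation}
2\,\partial\db w_i=\e^{2(w_{i-1}-w_i)}-\e^{2(w_i-w_{i+1})}\,,\qquad i\in\ZZ/n\ZZ\,.
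\end{equation}
These contain the sinh-Gordon equation for $n=2$ and the Tzitz\'eica equation for $n=3$. If $\Gamma$ is the matrix that sends each basis vector to the next one cyclically, then
\begin{equation}
U=\partial w+\lambda^{-1}\e^{-w}\,\Gamma\,\e^{w}\,,\qquad V=-\db w-\lambda\,\e^{w}\,\Gamma^{-1}\e^{-w}
\end{equation}
is a bounded flat family. Both $U_{-1}$ and $-V_1$ have the $n$-th roots of unity as eigenvalues, so all parts of Theorem \ref{t:cyl} apply. In particular, for $L\ge1$ the genus is at most $CL$, where $C$ depends only on $n$ and $\sup|w|$.
\end{Exa}

\begin{Exa}
Boundedness cannot be dropped from Definition \ref{d:fam}. With $V=0$, the Mathieu equation $y''+(\lambda^{-1}-\cos z)\,y=0$ is a flat family on $\CC/2\pi\ZZ$. All of its gaps are open (see \cite{MW}), so its spectral curve has infinite genus.
\end{Exa}

\section{The formal spectral projections}\label{s:formal}

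In this section and the next two, $(U,V)$ is a bounded flat family on $\CC$. Let $\cB$ be the algebra of smooth functions on $\CC$ that are bounded together with each of their derivatives.

A \emph{formal series} is a Laurent series in $\kappa=\lambda^{1/N}$ with finitely many negative powers, whose coefficients are matrix functions of $z$. The coefficients are smooth unless we say otherwise. The integer $N$ will be enlarged finitely many times. We write $\ord X$ for the lowest power of $\kappa$ in $X$, and $X_k\to0$ means that $\ord X_k\to\infty$. A series is \emph{bounded} if each coefficient has entries in $\cB$; no uniformity in the power of $\kappa$ is required.

For matrices $X$ with $n$ columns, set
\begin{equation}
DX=\partial X+XU\,,\qquad \bar DX=\db X+XV\,.
\end{equation}
Thus $\partial(X\psi)=(DX)\psi$ and $\db(X\psi)=(\bar DX)\psi$ for solutions $\psi$ of \eqref{e:sys}. Flatness says that $D$ and $\bar D$ commute. A formal series is a Killing field exactly when right multiplication by it commutes with $D$ and $\bar D$. If $T=\hbar\,(D-q)$, with scalars $\hbar$ and $q$ independent of $z$, then every polynomial $f$ satisfies the Leibniz rule
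\begin{equation}\label{e:leib}
f(T)(YX)=\sum_{j\ge0}\frac{\hbar^j}{j!}\,(\partial^jY)\,f^{(j)}(T)X\,.
\end{equation}

\begin{Def}
A \emph{block} is a pair $(P,q)$ where $q\in\kappa^{-1}\CC[\kappa^{-1}]$ and $P=P^2\ne0$ is a bounded formal Killing field that commutes with every formal Killing field (in any root of $\lambda$). Its \emph{slope} is
\begin{equation}
\max\Big\{0\,,\ \limsup_{k\to\infty}\,\frac{-\ord\,(D-q)^kP}{k}\Big\}\,.
\end{equation}
The block is \emph{regular} if $\ord\,(D-q)^kP$ is bounded below in $k$.\footnote{For a harmonic map, regularity of $(I,0)$ corresponds to the criterion for finite uniton number of Aleman, Pacheco and Wood, \cite{APW}.}
\end{Def}

The goal of this section is the next proposition.

\begin{Pro}\label{p:formal}
For some $N$, there are regular blocks $(P_j,q_j)$, $1\le j\le J\le n$, with distinct $q_j$, so that
\begin{equation}
\sum_jP_j=I\,,\qquad P_iP_j=0\ \text{ for } i\ne j\,.
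\end{equation}
Each $\tr P_j$ is a positive integer, and each period of $(U,V)$ is a period of the $P_j$.
\end{Pro}

\subsection{The exponents are constant}

\begin{Lem}\label{l:slope}
Let $(P,q)$ be a block with slope $\rho$. Then $r=\tr P$ is a positive integer and $\rho$ is rational. If $\rho=0$, the block is regular.

If $\rho>0$, enlarge $N$ so that the slope, still denoted by $\rho$, is an integer, and set $T=\kappa^\rho(D-q)$. Then there are a monic $\chi\in\CC[s]$ of degree $r$ and integers $C,K_0$ with the following properties.
\begin{enumerate}
\item[(a)] For all $f\in\CC[s]$ and $K\ge0$,
\begin{equation}\label{e:small}
\ord\,\big(f(T)\,\chi(T)^KP\big)\ge K-C\,.
\end{equation}
\item[(b)] If $\chi^{K_0}$ divides $f'$, then the $\kappa^0$ coefficient of $\tr f(T)P$ is the sum of the values of $f$ at the roots of $\chi$, counted with multiplicity.
\item[(c)] If $\chi$ has only one distinct root, then there was no need to enlarge $N$.
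\end{enumerate}
\end{Lem}

\begin{proof}
\underline{A companion matrix}. Holomorphic vector bundles on $\CC$ are trivial and the $\db$ equation is solvable there; see \cite{F}. Solving order by order gives an invertible formal power series $G$ with $\db G=VG$. It need not be bounded. Let $\cK$ be the field of meromorphic functions on $\CC$ and let $\cM$ be the $\cK((\kappa))$-span of the rows of $G^{-1}$. From here on, each coefficient of a series is allowed to be singular on a closed discrete set.

The rows of $G^{-1}$ are annihilated by $\bar D$. Since $D$ and right multiplication by $P$ commute with $\bar D$, the series $(DG^{-1})G$ and $G^{-1}PG$ have holomorphic coefficients. Hence $\cM P$ is a $D$-invariant subspace of $\cM$. Let $r\ge1$ be its dimension.

A finite dimensional differential module over a differential field of characteristic zero with a non-constant element has a cyclic vector; see Chapter 2 of \cite{vPS}. So there is $v\in\cM P$ such that the $(D-q)^kv$, $0\le k<r$, form a basis. Write
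\begin{equation}
(D-q)^rv=\sum_{k=1}^ra_k\,(D-q)^{r-k}v\,,\qquad
\rho'=\max\Big\{0\,,\ \max_k\frac{-\ord a_k}{k}\Big\}\,.
\end{equation}
Enlarge $N$, if necessary, so that $\rho'$ is an integer. Set $\hbar=\kappa^{\rho'}$ and $T=\hbar(D-q)$, and let $E$ be the $r\times n$ matrix with rows $v,Tv,\dots,T^{r-1}v$. Then $TE=WE$, where $W$ is a companion matrix over $\cK[[\kappa]]$. Its constant term $W_0$ has characteristic polynomial
\begin{equation}
\chi(z,s)=s^r-\sum_{k=1}^r(\hbar^ka_k)\big|_{\kappa=0}\,s^{r-k}\,.
\end{equation}

The rows of $G^{-1}P$ lie in $\cM P$, so $P=ZE$ with $G^{-1}Z$ defined over $\cK((\kappa))$. Since $E=EP=(EZ)E$ and $EZ$ is defined over $\cK((\kappa))$, we get $EZ=I_r$. In particular, $\tr P=r$. Define $SY=\hbar\,\partial Y+YW$. This operator does not lower order, and $T(YE)=(SY)E$. Therefore
\begin{equation}\label{e:conj}
f(T)P=\big(f(S)Z\big)\,E
\end{equation}
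has order at least $-C=\ord Z+\ord E$ for all $f\in\CC[s]$. This shows that $\rho\le\rho'$, and that the block is regular if $\rho'=0$.

Suppose from now on that $\rho'>0$. Then $\chi\ne s^r$, so $(T^kE)Z=W_0^k+O(\kappa)$ does not tend to $0$. By \eqref{e:leib} applied to $E=EP$, neither does $T^kP$. Hence $\rho=\rho'$.

\underline{A trace identity}. Let $\tau_k$ be the $\kappa^0$ coefficient of $\tr T^kP$. It is computed from $U$, $q$ and $P$ alone, so $\tau_k\in\cB$. We claim that
\begin{equation}\label{e:trace}
\sum_{k\ge0}\tau_k\,s^{-k-1}=\frac{\partial_s\chi}{\chi}+\partial_s\Big(\frac{g}{\chi^{K_0}}\Big)
\end{equation}
for $z$ outside a discrete set, where $g$ is a polynomial in $s$ and $K_0$ does not depend on $z$.

To see this, set $R=\sum_ks^{-k-1}S^kI_r$. Then
\begin{equation}
R\,(s-W_0)=I_r+\hbar\,\partial R+R\,(W-W_0)\,.
\end{equation}
Writing $R=\sum_{i\ge0}R_i\kappa^i$, we get $R_0=(s-W_0)^{-1}$ and, by induction, that $\chi^{2i+1}R_i$ is a polynomial in $s$. The Leibniz rule for $S$ and \eqref{e:conj} give
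\begin{equation}
\sum_{k\ge0}s^{-k-1}\,T^kP=\sum_{j\ge0}\frac{(-\hbar)^j}{j!}\,(\partial^jZ)\,(\partial_s^jR)\,E\,.
\end{equation}
Take the trace and then the $\kappa^0$ coefficient. Since $EZ=I_r$, the term $j=0$ contributes $\tr R_0=\partial_s\chi/\chi$. The other terms are $s$-derivatives, and only finitely many $j$ and $R_i$ enter. This proves \eqref{e:trace}.

\underline{Bounding the roots}. Suppose that there are points $z_\nu$, outside the discrete set, where the largest modulus $t_\nu$ of a root of $\chi$ tends to infinity. After passing to a subsequence, the polynomials $\chi_\nu(s)=t_\nu^{-r}\chi(z_\nu,t_\nu s)$ converge to a monic $\chi_\infty$ with a root $\sigma$ of modulus one. Consider
\begin{equation}
h_\nu(s)=\sum_{k\ge0}\tau_k(z_\nu)\,t_\nu^{-k}\,s^{-k-1}\,.
\end{equation}
Since $\tau_0=r$ and each $\tau_k$ is bounded, $h_\nu\to r/s$ coefficient by coefficient. By \eqref{e:trace}, $\chi_\nu^{K_0+1}h_\nu$ is a polynomial of degree less than $r(K_0+1)$, so these polynomials converge. Thus the rational functions $h_\nu$ converge to $r/s$ uniformly on a small circle about $\sigma$, and their integrals over it tend to zero. However, \eqref{e:trace} shows that the integral of $h_\nu$ is $2\pi i$ times the number of enclosed roots of $\chi_\nu$. That number is at least one for large $\nu$, a contradiction.

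The coefficients of $\chi$ are therefore bounded meromorphic functions on $\CC$, so they are constant. By the Cayley--Hamilton theorem, $\chi(S)$ raises order by at least one, and (a) follows from \eqref{e:conj}. Part (b) follows by integrating \eqref{e:trace} against $f$ over a large circle. Finally, if $\chi=(s-\sigma)^r$, then $\sigma\ne0$, so $\ord a_1=-\rho$. This gives (c).
\end{proof}

\subsection{Splitting a block}

\begin{Lem}\label{l:split}
Let $(P,q)$ be a block, $\rho$ a positive integer, and $T=\kappa^\rho(D-q)$. Suppose that \eqref{e:small} holds for a monic $\chi\in\CC[s]$ of degree $r$. For each root $\sigma$ of $\chi$, choose $f_K^\sigma\in\CC[s]$ congruent to $1$ modulo $(s-\sigma)^{rK}$ and to $0$ modulo $(s-\sigma')^{rK}$ for all other roots $\sigma'$. Then the limits
\begin{equation}\label{e:Psig}
P_\sigma=\lim_{K\to\infty}f_K^\sigma(T)P
\end{equation}
exist, sum to $P$, and satisfy $P_\sigma P_{\sigma'}=\delta_{\sigma\sigma'}P_\sigma$. If $P_\sigma\ne0$, then $(P_\sigma,\,q+\sigma\kappa^{-\rho})$ is a block with slope less than $\rho$.
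\end{Lem}

\begin{proof}
Since $\chi^K$ divides $f_{K+1}^\sigma-f_K^\sigma$, the limit exists by \eqref{e:small}. Each coefficient stabilizes after finitely many steps, so $P_\sigma$ is bounded. For $1\le j\le K$, the $j$-th derivative of $f_K^\sigma$ is divisible by $\chi^{K-j}$. Hence, for any formal series $X$, the terms with $j\ge1$ in the expansion \eqref{e:leib} of $f_K^\sigma(T)(XP)$ have order at least $\ord X+K-C$. We conclude that
\begin{equation}\label{e:linear}
XP_\sigma=\lim_{K\to\infty}f_K^\sigma(T)(XP)\,.
\end{equation}
As an operator on $X$, the right side commutes with $D$, with $\bar D$, and with right multiplication by any formal Killing field. So $P_\sigma$ is a Killing field that commutes with all others.

For $K'\ge K$, we have $\sum_\sigma f_K^\sigma\equiv1$ and $f_K^{\sigma'}f_{K'}^\sigma\equiv\delta_{\sigma\sigma'}f_K^\sigma$ modulo $\chi^K$. Together with \eqref{e:small}, and with \eqref{e:linear} for $X=P_\sigma=P_\sigma P$, this gives the sum and the products. Finally, $(s-\sigma)^kf_K^\sigma$ is divisible by $\chi^{\lfloor k/r\rfloor}$ for large $K$. Thus $\ord\,(T-\sigma)^kP_\sigma\ge\lfloor k/r\rfloor-C$, and the new slope is at most $\rho-1/r$.
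\end{proof}

\begin{proof}
(of Proposition \ref{p:formal}.) Start with the block $(I,0)$. Whenever a block has positive slope, replace it by the blocks given by Lemmas \ref{l:slope} and \ref{l:split}. By (b), every $P_\sigma$ is non-zero, so the number of blocks increases if $\chi$ has more than one distinct root. This happens at most $n-1$ times, since the traces are positive integers with sum $n$. At every other step, (c) shows that $N$ is unchanged and that a slope equal to a positive integer is strictly lowered. The process therefore stops, and then all blocks are regular. Add together any blocks with the same $q$. Periods are preserved by \eqref{e:Psig}.
\end{proof}

\section{Gaps between the exponents: Convergence of the projections}\label{s:gap}

Fix any blocks $(P_j,q_j)$ as in Proposition \ref{p:formal}, and an integer $m\ge1$ so that all of the series
\begin{equation}
B_{j,k}=(D-q_j)^kP_j
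\end{equation}
have order at least $-m$. From now on, $\kappa$ is also a small non-zero complex number. The constants $c,C>0$ do not depend on $z$ or $\kappa$. We will prove the following.

\begin{Pro}\label{p:conv}
There is $r_0>0$ so that the series $P_j$ converge for $0<|\kappa|<r_0$ and all $z\in\CC$.
\end{Pro}

\subsection{A norm adapted to the blocks}

Since $P_j$ is a Killing field, we have $\bar DP_j=VP_j$. This and \eqref{e:leib} give the formal identities
\begin{align}
DB_{j,k}&=q_jB_{j,k}+B_{j,k+1}\,, &
\bar DB_{j,k}&=\sum_{i=0}^k\binom ki(\partial^iV)\,B_{j,k-i}\,,\label{e:id1}\\
\textstyle\sum_jB_{j,0}&=I\,, &
B_{j,k}\,B_{i,0}&=\delta_{ij}\,B_{j,k}\,.\label{e:id2}
\end{align}
For $k\le2m$, truncate $B_{j,k}$ to a Laurent polynomial $\tilde B_{j,k}$. We truncate at so high a positive order that the identities involving only these indices hold up to errors $O(|\kappa|^{nm+1})$. The errors are uniform in $z$ because all coefficients lie in $\cB$.

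The projections may have poles, so the Euclidean norm is not suitable. We will use a norm that includes derivatives. For a solution $\psi$ of \eqref{e:sys}, set
\begin{equation}
Y_j=\big(|\kappa|^{k/2}\,\tilde B_{j,k}\,\psi\big)_{0\le k<2m}\,,\qquad H_j=|Y_j|^2\,,\qquad H=\sum_jH_j\,.
\end{equation}
For a unit complex number $\omega$, let $\partial_\omega=\omega\,\partial+\bar\omega\,\db$ be the derivative in the direction $\omega$.

\begin{Lem}\label{l:diff}
For small $\kappa$, every solution satisfies
\begin{gather}
c\,|\psi|^2\le H\le C\,|\kappa|^{-2m}\,|\psi|^2\,,\label{e:equiv}\\
\big|\partial_\omega H_j-2\re(\omega q_j)\,H_j\big|\le C\,|\kappa|^{-1/2}\,H\,.\label{e:diff}
\end{gather}
\end{Lem}

\begin{proof}
The first line follows from \eqref{e:id2} and $\ord B_{j,k}\ge-m$. By \eqref{e:id1}, each component of $\partial Y_j-q_jY_j$ except the last is $|\kappa|^{-1/2}$ times the next component of $Y_j$, up to $O(|\kappa|\,|\psi|)$. Up to the same error, the last one is $|\kappa|^{m-1/2}\tilde B_{j,2m}\psi$, which is at most $C|\kappa|^{-1/2}|\psi|$. Since $V$ has no pole at $\lambda=0$, \eqref{e:id1} also gives $|\db Y_j|\le CH^{1/2}$. Altogether,
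\begin{equation}
|\partial Y_j-q_jY_j|+|\db Y_j|\le C\,|\kappa|^{-1/2}H^{1/2}\,,
\end{equation}
and \eqref{e:diff} follows.
\end{proof}

\subsection{Separating fast and slow solutions}

Set $\epsilon=1/(32n^2)$, and let $\cE_j(\kappa)$ be the set of solutions with $H_j\ge H/2$ on all of $\CC$. We identify solutions with their values at $z=0$.

\begin{Lem}\label{l:dich}
For small $\kappa$, the $\cE_j(\kappa)$ are linear subspaces with direct sum $\CC^n$, and they depend holomorphically on $\kappa$. Solutions in $\cE_j(\kappa)$ satisfy
\begin{equation}\label{e:narrow}
H-H_j\le2\epsilon\,H\quad\text{on }\CC\,.
\end{equation}
\end{Lem}

\begin{proof}
\underline{Choosing a direction}. The $q_j$ are distinct polynomials in $\kappa^{-1}$ without constant term, so $|q_i-q_j|\ge c/|\kappa|$ for $i\ne j$. For each pair, the set of $\omega$ with $|\re\omega(q_i-q_j)|\le n^{-2}|q_i-q_j|$ has length at most $2\pi n^{-2}$. Choose $\omega$ outside all of these sets, and renumber the blocks so that $\gamma_j=\re(\omega q_j)$ satisfies
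\begin{equation}\label{e:gap}
\gamma_j-\gamma_{j+1}>c/|\kappa|\,.
\end{equation}
The same $\omega$ and numbering work for all nearby $\kappa$.

Fix $j<J$ and set
\begin{equation}
\cH=\sum_{i\le j}H_i\,,\qquad\cL=\sum_{i>j}H_i\,,\qquad\beta=\gamma_j+\gamma_{j+1}\,.
\end{equation}
For $\epsilon\le\theta\le1/\epsilon$, let $Q_\theta=\theta\,\cH-\cL$. By \eqref{e:diff} and \eqref{e:gap}, we have for small $\kappa$ that
\begin{equation}\label{e:cone}
\partial_\omega Q_\theta-\beta\,Q_\theta\ge(\gamma_j-\gamma_{j+1})(\theta\,\cH+\cL)-C|\kappa|^{-1/2}H\ge H\,.
\end{equation}

\underline{Two spaces of solutions}. Along a line $z_0+s\,\omega$, let $\cS_j^+$ be the space of solutions for which $\e^{-\beta s}H$ is integrable on $s<0$. Let $\cS_j^-$ be the space for which it is integrable on $s>0$. These spaces do not depend on $z_0$. Indeed, for fixed $\kappa$ the coefficients of \eqref{e:sys} are bounded, so \eqref{e:equiv} shows that the values of $H$ at corresponding points of two parallel lines are comparable.

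By \eqref{e:cone}, the derivative of $\e^{-\beta s}Q_\theta$ is at least $\e^{-\beta s}H$. If $\psi\in\cS_j^+$, then $\e^{-\beta s}Q_\theta$ tends to zero along a sequence $s\to-\infty$. So if $\psi\ne0$, then $Q_\theta>0$ on the line, and hence on $\CC$, for every $\theta$. Conversely, if $Q_1\ge0$ on the line, then integrating \eqref{e:cone} gives $\psi\in\cS_j^+$. In the same way, non-zero elements of $\cS_j^-$ have $Q_\theta<0$ on $\CC$ for every $\theta$, and $Q_1\le0$ on the line implies that $\psi\in\cS_j^-$. In particular, $\cS_j^+\cap\cS_j^-=\{0\}$.

\underline{Counting dimensions}. Let $P^+=\sum_{i\le j}\tilde B_{i,0}$. Its trace is the integer $d=\sum_{i\le j}\tr P_i$, and $(P^+)^2-P^+=O(|\kappa|)$. So $d$ of its eigenvalues are close to $1$ and the rest are close to $0$. Let $\Lambda^+(z,\kappa)$ and $\Lambda^-(z,\kappa)$ be the corresponding sums of generalized eigenspaces; they are holomorphic in $\kappa$. By Cramer's rule, the inverse of $P^+$ on $\Lambda^+$ has norm at most $C|\kappa|^{-nm}$. For $i>j$, \eqref{e:id2} gives $\tilde B_{i,k}P^+=O(|\kappa|^{nm+1})$. Hence $\cL\le C|\kappa|^2H$ on $\Lambda^+$, and $Q_1$ is positive definite there. Using $I-P^+$ instead shows that $Q_1$ is negative definite on $\Lambda^-$.

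For $t>0$, let $\cS(t)$ be the $d$-dimensional space of solutions whose value at $-t\omega$ lies in $\Lambda^+$. These have $Q_1\ge0$ at $s\omega$ for all $s\ge-t$. Every subsequential limit of $\cS(t)$ as $t\to\infty$ therefore lies in $\cS_j^+$, so $\dim\cS_j^+\ge d$. Likewise $\dim\cS_j^-\ge n-d$. It follows that
\begin{equation}\label{e:sum}
\CC^n=\cS_j^+\oplus\cS_j^-
\end{equation}
and that $\cS(t)\to\cS_j^+$.

Each $\cS(t)$ is holomorphic in $\kappa$. For $\kappa$ near a given $\kappa_0$, the form $Q_1$ at $z=0$ is non-negative on $\cS(t)$ and uniformly negative definite on $\Lambda^-(0,\kappa_0)$. So the $\cS(t)$ are graphs of uniformly bounded linear maps from $\Lambda^+(0,\kappa_0)$ to $\Lambda^-(0,\kappa_0)$. By Montel's theorem, $\cS_j^+$ is holomorphic in $\kappa$. The same holds for $\cS_j^-$.

\underline{Identifying $\cE_j$}. Put $\cS_J^+=\cS_0^-=\CC^n$ and $\cS_0^+=\{0\}$. The sign characterization gives $\cS_{j-1}^+\subset\cS_j^+$, so \eqref{e:sum} implies that
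\begin{equation}
\cS_j^+=\cS_{j-1}^+\oplus(\cS_j^+\cap\cS_{j-1}^-)\,.
\end{equation}
Thus the spaces $\cS_j^+\cap\cS_{j-1}^-$ form a holomorphic splitting of $\CC^n$. On the $j$-th of them, using $\theta=\epsilon$ for the index $j$ and $\theta=1/\epsilon$ for the index $j-1$ gives \eqref{e:narrow}. Conversely, if $H_j\ge H/2$ everywhere, then $Q_1\ge0$ for the index $j$ and $Q_1\le0$ for the index $j-1$. Hence $\cS_j^+\cap\cS_{j-1}^-=\cE_j$. The definition of $\cE_j$ does not involve $\omega$, so the lemma holds on a full punctured disk.
\end{proof}

\begin{proof}
(of Proposition \ref{p:conv}.) Let $\Pi_j(z,\kappa)$ be the projections given by the values at $z$ of the splitting in Lemma \ref{l:dich}. They are Killing fields, holomorphic in $\kappa$ on a punctured disk.

Write $\psi=\sum\psi_i$ with $\psi_i\in\cE_i$. At a given point, choose $j$ so that $H(\psi_j)$ is largest. By \eqref{e:narrow},
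\begin{equation}
H(\psi)^{1/2}\ge|Y_j(\psi)|\ge\big(\sqrt{1-2\epsilon}-n\sqrt{2\epsilon}\,\big)\,H(\psi_j)^{1/2}\ge\tfrac12\,H(\psi_j)^{1/2}\,.
\end{equation}
With \eqref{e:equiv}, this gives $|\Pi_i|\le C|\kappa|^{-m}$ for all $i$. So $\Pi_i$ is meromorphic at $\kappa=0$, and its Laurent series is a formal Killing field. In particular, it commutes with every $P_j$.

We claim that $P_i\Pi_j=0$ for $i\ne j$. If not, then at some point $z$ there is $v\in\CC[[\kappa]]^n$ with $v(0)\ne0$ and $P_iv=\Pi_jv=v$. Let $\tilde v$ be a long truncation of $v$, and let $\psi\in\cE_j(\kappa)$ have the value $\Pi_j\tilde v$ at $z$. This value is a convergent series that agrees with $v$ to high order. Since $B_{j,k}v=B_{j,k}P_iv=0$, we get that $H_j\to0$ at $z$ as $\kappa\to0$. On the other hand, $H_j\ge H/2\ge c|\psi|^2$ stays away from zero. This proves the claim.

Finally, $\Pi_j=\sum_iP_i\Pi_j=P_j\Pi_j=\sum_iP_j\Pi_i=P_j$.
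\end{proof}

\section{The factorization on the plane}\label{s:plane}

\begin{proof}
(of Theorem \ref{t:fact}.) For $0<|\kappa|<r_0$, define
\begin{equation}
F_j=\e^{-q_jz}\,P_j(z)\,\Phi(z)=\e^{-q_jz}\,\Phi(z)\,P_j(0)\,.
\end{equation}
Then $\db F_j=VF_j$, and $\partial^kF_j(0)=B_{j,k}(0)$ has a pole of order at most $m$ for every $k$.

Each point of $\CC$ is the center of a small disk on which $\db g=Vg$ has a smooth invertible solution that is holomorphic in $|\lambda|<1$. (Sum the Neumann series for the Cauchy transform.) On such a disk, $g^{-1}F_j$ is holomorphic in $z$, and so are its Laurent coefficients in $\kappa$. On the disk about $0$, the coefficients of the powers below $\kappa^{-m}$ vanish to infinite order at $z=0$, and hence identically. Passing along a chain of disks, we see that $F_j$ has a pole of order at most $m$ for every $z$.

Set $\xi=\sum_jq_jP_j(0)$. Then \eqref{e:fact} holds with $F=\sum_jF_j$, and
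\begin{equation}
F(z)^{-1}=\sum_j\e^{q_jz}\,P_j(0)\,\Phi(z)^{-1}\,.
\end{equation}
The terms here are the functions $F_j$ for the base point $z$, evaluated at $0$. So they also have poles of order at most $m$.

It remains to see that $\xi$ is a function of $\lambda=\kappa^N$. For fixed $z\ne0$, the functions $\e^{qz}$ with distinct $q\in\kappa^{-1}\CC[\kappa^{-1}]$ are linearly independent over meromorphic germs.\footnote{Divide a shortest relation by its first term and differentiate in $\kappa$. Each remaining term must be constant, which is impossible since it has an essential singularity.} The expansion $\Phi=\sum_j\e^{q_jz}F_j$ is therefore unique. It follows that multiplying $\kappa$ by an $N$-th root of unity permutes the pairs $(q_j,F_j)$. Letting $z\to0$ shows that it permutes the pairs $(q_j,P_j(0))$, so it fixes $\xi$.
\end{proof}

\begin{proof}
(of Corollary \ref{c:uniton}.) If every $q_j$ is zero, then $\Phi$ and $\Phi^{-1}$ have poles of order at most $m$ at $\lambda=0$. By \eqref{e:real}, the same holds at infinity, so $\Phi$ is a Laurent polynomial.

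Otherwise, $|q_j|\ge c/|\kappa|$ for some $j$. Take $\psi\in\cE_j\setminus\{0\}$ and choose $\omega$ with $\omega q_j=|q_j|$. For small $\kappa$, \eqref{e:diff} gives $\partial_\omega\log H_j\ge c/|\kappa|$ on $\CC$. By \eqref{e:equiv}, we can fix $\kappa$ so small that
\begin{equation}
|\psi(z+\omega/2)|\ge2\,|\psi(z)|\quad\text{for all }z\,.
\end{equation}
For this $\kappa$, we have $|d\psi|\le C_\kappa|du|\,|\psi|$. Thus $|du|$ exceeds a fixed positive constant somewhere on each of these segments. Since the Hessian of $u$ is bounded, we get the lower bound for the energy.
\end{proof}

\section{The spectral curve of a cylinder}\label{s:cyl}

We will prove Theorem \ref{t:main} in the following more general form.

\begin{Thm}\label{t:cyl}
Let $(U,V)$ be a bounded flat family.
\begin{enumerate}
\item If it is defined on $\cC^+$, then its spectral curve has finite genus.
\end{enumerate}
If it is defined on $\cC$, then we also have the following.
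\begin{enumerate}
\setcounter{enumi}{1}
\item The values at $z=0$ of finitely many polynomial Killing fields on $\cC$ span the centralizer of $M(\lambda)$, for all $\lambda$ outside a discrete subset of $\CC^*$.
\item If $p=1$ and $U_{-1}$ is diagonalizable at every point, then there is a Killing field $\eta=\sum_{k=0}^d\eta_k\lambda^k$ on $\cC$ with $\eta_0=U_{-1}$.
\item Suppose that $p=1$, $L\ge1$, and each of $U_{-1}$ and $V_1$ has $n$ eigenvalues at mutual distance at least $\delta>0$. Then the genus is at most $CL$, where $C$ depends only on $n$, $\delta$, and the bounds for the coefficients and their derivatives.
\end{enumerate}
\end{Thm}

\begin{proof}
\underline{Proof of (1)}. By flatness, the characteristic polynomial of the holonomy is the same on all circles $\im z=t$. A sequence of translates of the family, with $t\to\infty$, converges smoothly on compact sets to a bounded flat family on $\cC$ with the same spectral curve. We may therefore assume that the family is defined on $\cC$, and lift it to $\CC$.

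Now $M=\Phi(L)$ and $\Phi(z+L)=\Phi(z)M$. The $P_j$ are periodic, so $M$ commutes with each $P_j(0)$ and with $\xi$. Hence
\begin{equation}
M=F(L)\,\e^{L\xi}\,,\qquad F(L)^k=F(kL)\quad\text{for }k\in\ZZ\,.
\end{equation}
The eigenvalues $\nu$ of $F(L)$ on the range of $P_j(0)$ are roots of a polynomial whose coefficients are meromorphic in $\kappa$. After enlarging $N$, Puiseux's theorem makes them meromorphic functions of $\kappa$. Since $|\nu|^k\le C_k|\lambda|^{-m}$ for all $k\in\ZZ$, they have neither a zero nor a pole at $\kappa=0$. Thus, near $\lambda=0$, every eigenvalue of $M$ has the form
\begin{equation}\label{e:mu}
\mu=\e^{Lq_j(\kappa)}\,\nu(\kappa)\,,\qquad\nu\text{ holomorphic},\quad\nu(0)\ne0\,.
\end{equation}
In particular, the eigenvalues are locally single valued in $\lambda$ on a small punctured disk. The spectral curve is an unbranched cover there, so it is a finite union of punctured disks. By \eqref{e:mu}, $d\log\mu$ is meromorphic at their centers.

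Replacing $(z,\lambda)$ by $(\bar z,1/\lambda)$ interchanges $U$ and $V$ and gives the same conclusion at infinity. This proves (1), since the part of the curve over a closed annulus is compact.

\underline{Proof of (2)}. The kernel of a meromorphic matrix function of one variable has constant dimension outside a discrete set, and extends across that set as a holomorphic subbundle. Let $\cZ$ be the bundle over $\CC^*$ obtained in this way from $\ad M$.

By \eqref{e:mu}, eigenvalues of $M$ from different blocks do not agree identically. So, for small $\lambda$ outside a discrete subset of the punctured disk, a matrix that commutes with $M$ commutes with each $P_j(0)$. For these $\lambda$,
\begin{equation}\label{e:cent}
\ker\ad M=\ker\ad\xi\,\cap\,\ker\ad F(L)\,.
\end{equation}
Both matrices on the right are meromorphic at $0$, so $\cZ$ extends across $0$. It extends across infinity in the same way. A holomorphic subbundle of a trivial bundle on the Riemann sphere is algebraic. Therefore $\cZ$ has a frame over $\CC$ consisting of polynomial matrices.

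Given a polynomial section $\zeta(\lambda)$ of $\cZ$, set $\eta=\Phi\,\zeta\,\Phi^{-1}$. This is a Killing field, holomorphic for $\lambda\in\CC^*$. It is periodic because $\zeta$ commutes with $M$. Near $0$, \eqref{e:cent} shows that $\zeta$ commutes with $\xi$, so
\begin{equation}\label{e:eta}
\eta=F\,\zeta\,F^{-1}
\end{equation}
has a pole of order at most $2m$. Similarly, $\eta$ has a pole of bounded order at infinity. Hence $\eta$ is a polynomial Killing field.

\underline{Proof of (3)}. Flatness gives $\db U_{-1}=[V_0,U_{-1}]$. The characteristic polynomial $\chi$ of $U_{-1}$ thus has bounded holomorphic coefficients, and is constant in $z$. The operator $T=\lambda D$ does not lower order, and $\chi(T)$ raises it. So Lemma \ref{l:split} applies to $(I,0)$ with $N=\rho=1$. It gives power series $P_\sigma$ whose constant terms are the eigenprojections of $U_{-1}$.

Since $U_{-1}$ is diagonalizable, $X_\sigma=(U-\sigma/\lambda)P_\sigma$ has no pole. We have
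\begin{equation}
(D-\sigma/\lambda)(YP_\sigma)=(\partial Y+YX_\sigma)\,P_\sigma\,,
\end{equation}
so no $(D-\sigma/\lambda)^kP_\sigma$ has a pole either. We can therefore use the blocks $(P_\sigma,\sigma/\lambda)$ in Sections \ref{s:gap} and \ref{s:plane}, with $m=1$. This gives
\begin{equation}
F\,(\lambda\xi)\,F^{-1}=\sum_\sigma\sigma\,P_\sigma(z)=U_{-1}(z)+O(\lambda)\,.
\end{equation}
The matrix $\lambda\xi$ is a holomorphic section of $\cZ$ near $0$. Choose a polynomial section $\zeta=\lambda\xi+O(\lambda^{2m+1})$. By \eqref{e:eta}, its Killing field is $U_{-1}+O(\lambda)$.

\underline{Proof of (4)}. We use the blocks from (3). Each coefficient of $P_\sigma$ is now controlled by the data listed in (4), and $m=1$. Hence so are $r_0$ and the constants in Section \ref{s:gap}. The $\cE_j$ are eigenlines of $M$, so the curve is unbranched for $0<|\lambda|<r_0$. After decreasing $r_0$, it is also unbranched for $|\lambda|>1/r_0$.

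Let $\mu_j$ be the eigenvalue on $\cE_j$. Integrating \eqref{e:diff} over a period gives
\begin{equation}
\big|\log|\mu_j|-L\re(\sigma_j/\lambda)\big|\le C\,L\,|\lambda|^{-1/2}\,.
\end{equation}
As in \eqref{e:gap}, choose $\lambda_0$ with $|\lambda_0|=r_0/2$ so that the numbers $\re(\sigma_j/\lambda_0)$ are separated by $c/r_0$. If $r_0$ is small enough, then the numbers $\log|\mu_j|$ are separated by at least $L\ge1$ at $\lambda_0$. So the discriminant $\prod_{i<j}(\mu_i-\mu_j)^2$ has modulus at least $\e^{-CL}$ there. It is holomorphic on $\CC^*$ and, by Gronwall's inequality, at most $\e^{CL}$ for $r_0/4\le|\lambda|\le4/r_0$. Jensen's inequality bounds the number of its zeros in $r_0/2\le|\lambda|\le2/r_0$ by $CL$. This bounds the total branching over $\CC^*$, and the Riemann--Hurwitz formula bounds the genus.
\end{proof}

\begin{proof}
(of Theorem \ref{t:main}.) Parts (1) and (2) follow from Lemma \ref{l:harm} and Theorem \ref{t:cyl}. For (3), note that $U_{-1}=-A/2$. After rescaling, Theorem \ref{t:cyl} gives a Killing field $\eta$ that is a polynomial in $\lambda$ with constant term $A$. By \eqref{e:real}, $\eta(z,1/\bar\lambda)^*$ is also a Killing field. For $d$ larger than the degree of $\eta$, the Killing field
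\begin{equation}
\lambda^{-d}\,\eta(z,\lambda)-\lambda^{d}\,\eta(z,1/\bar\lambda)^*
\end{equation}
is skew-Hermitian for $|\lambda|=1$ and has lowest coefficient $A$.
\end{proof}

\end{document}
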